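\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Oout}{\Omega_{\rm out}}
\newcommand{\Oin}{\Omega_{\rm in}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\artanh}{artanh}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of shock-free amplitude blowup in compressible Euler flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jenssen has shown that, for every adiabatic index $\gamma>1$, the 3-d Euler system has
self-similar solutions whose density, velocity and pressure become infinite at one point
of space-time and are continuous at all other points. The gas may be moving inward or
outward when this happens.

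We give a short, self-contained proof. With a power of the mass flux as independent variable,
the problem becomes one scalar ODE which is regular at the time of collapse. Two wedges
funnel its solutions into the sonic point, and an explicit solution of the equations of linear
acoustics shows that the flow enters the outer wedge. No linearization at the sonic
point is needed.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
An inviscid gas in $\RR^3$ with density $\rho$, velocity ${\bf u}$ and specific internal
energy $e$ obeys the Euler system
\begin{align}
	\rho_t+\dv(\rho{\bf u})&=0,\label{mass}\\
	(\rho{\bf u})_t+\dv(\rho{\bf u}\otimes{\bf u})+\nabla p&=0,\label{mom}\\
	(\rho E)_t+\dv[(\rho E+p){\bf u}]&=0,\label{energy}
\end{align}
where $E=e+\frac12|{\bf u}|^2$. We take the gas to be ideal and polytropic. Its pressure $p$,
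sound speed $c$ and temperature $\theta$ then satisfy, for a constant $\gamma>1$,
\begin{equation}\label{ideal}
	p=(\gamma-1)\rho e,\qquad c^2=\gamma(\gamma-1)e,\qquad \theta\propto e.
\end{equation}
The flows in this paper are radial and isentropic. With $r=|{\bf x}|$ and a normalization
of the entropy, this means that
\begin{equation}\label{isentropic}
	{\bf u}=u(t,r)\frac{\bf x}{r},\qquad \rho=c(t,r)^{1/a},\qquad\text{where}\quad
	a:=\frac{\gamma-1}{2}.
\end{equation}
Wherever such a flow is smooth and $c>0$, the full system \eqref{mass}-\eqref{energy}
is equivalent to
\begin{align}
	c_t+uc_r+ac\big(u_r+\tfrac{2u}{r}\big)&=0,\label{c_eq}\\
	u_t+uu_r+\tfrac1a cc_r&=0.\label{u_eq}
\end{align}

Unbounded radial flows go back to the converging shock of Guderley \cite{gud}.
Lazarus \cite{laz} made an extensive study of the underlying phase plane, and
Jang, Liu and Schrecker \cite{jls1,jls2} constructed Guderley's flow and its reflected shock
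rigorously. Blowup does not require an incoming shock. Continuous implosions were
studied by Jenssen and Tsikkou \cite{jt1,jt2}, and smooth ones were constructed by Merle,
Rapha\"el, Rodnianski and Szeftel \cite{mrrs}; see also \cite{bcg}.
A different family of smooth implosions was recently found in \cite{csv}, and its ground
state was continued past collapse, behind an expanding shock, in \cite{ccsv}.

Blowup need not produce an outgoing shock either. Numerical evidence for this
was reported in \cite{jt2}, and in \cite{jj} for the milder case of gradient blowup. It was
proved by Jenssen \cite{jen}, and we know of no other proof. His argument locates the critical
points of a planar system, shows that two of them are nodes by estimating a Wronskian and a
discriminant, and compares the eigendirections at the nodes with the slopes of the nullclines.
One special trajectory is then confined, first by two parabolas and next by two nullclines,
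and is finally perturbed. Our purpose is to prove the same theorem without these steps.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Main result and outline}
%%%%%%%%%%%%%%%%%%%%%%%%%%%
As in \cite{laz,jen}, a self-similar flow is one of the form
\begin{equation}\label{sim_vars}
	x=\frac{t}{r^\lambda},\qquad \rho=r^\kappa R(x),\qquad
	u=-\frac{r^{1-\lambda}}{\lambda}\frac{V(x)}{x},\qquad
	c=-\frac{r^{1-\lambda}}{\lambda}\frac{C(x)}{x}.
\end{equation}
The value of $\kappa$ compatible with \eqref{isentropic} is
$\bar\kappa=-\frac{2(\lambda-1)}{\gamma-1}$.

\begin{theorem}\label{thm}
Let $\gamma>1$ and $L>0$. There is a number $\lambda_0=\lambda_0(\gamma,L)>1$ such that,
whenever $1<\lambda<\lambda_0$ and $0<|k|\leq L$, the 3-d Euler system
\eqref{mass}-\eqref{ideal} has a radial weak solution of the form \eqref{sim_vars}, with
$\kappa=\bar\kappa$, for which the following hold.
\begin{itemize}
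	\item[(i)] The solution is global in $\RR_t\times\RR^3_{\bf x}$. At every point other than
	$(t,{\bf x})=(0,0)$ it is continuous and has positive density.
	\item[(ii)] At $t=0$, each of $\rho$, $|{\bf u}|$, $p$, $c$, $\theta$ tends to
	infinity as ${\bf x}\to0$.
	\item[(iii)] Mass, momentum and energy are locally finite at every time. The specific
	entropy is a global constant, and there are no shocks.
	\item[(iv)] At $t=0$ we have $u/c\equiv k|\bar\kappa|$. Thus all of the gas is then moving
	toward the origin if $k<0$, and away from it if $k>0$.
\end{itemize}
\end{theorem}

The choices $L=1$, $k=\pm1$ give Theorem 1.1 of \cite{jen}. Allowing any $L$ costs nothing
in our argument.

Section \ref{setup} reduces the problem to a scalar ODE. Section \ref{crit_pts} contains one
lemma for each of three places: the sonic point, the center of motion, and the time of collapse.
In Section \ref{global_flow} we join the pieces and verify (i)-(iv). Section \ref{remarks}
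explains the connection with acoustics and the role of the dimension. Besides basic ODE theory
(existence, continuation and continuous dependence), we use only the stable manifold
theorem for a planar saddle.

\begin{remark}
Several ingredients are taken from earlier work. We follow \cite{jen} in taking $\lambda$
near $1$, in joining an inner and an outer solution at a sonic point, and in using the
symmetry between positive and negative times. The treatment of the center as a saddle at
infinity (Lemma \ref{inner}) is that of \cite{jt2,jen}, written in our variables. The mass flux
$R(1+V)$ is a classical quantity, which appears in the adiabatic integral of the similarity
ODEs \cite{laz}, and funnels are a textbook device \cite[Chapter 1]{hw}. The simplification
comes from using the flux to parametrize the solution, and from Lemmas \ref{funnel} and
\ref{outer}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
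\section{Similarity variables and a scalar similarity ODE}\label{setup}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We fix $\gamma$ and $L$, and use
\[b:=|\bar\kappa|>0,\qquad\text{so that}\qquad \lambda=1+ab,\]
as our small parameter. All smallness conditions on $b$ depend only on $\gamma$ and $L$.

\subsection{The similarity ODEs}
Put $v=-V$ and $s=-C$, so that $u=\frac{r}{\lambda t}v(x)$ and
$c=\frac{r}{\lambda t}s(x)$ for $t\neq0$. Let a dot denote $\lambda x\frac{d}{dx}$. Then
\[u_t=\frac{r}{\lambda^2t^2}(\dot v-\lambda v),\qquad u_r=\frac{1}{\lambda t}(v-\dot v),\]
and likewise for $c$ and $s$. In terms of the polynomials
\begin{equation}\label{NAB}
	N(v)=\lambda-(1+3a)v,\qquad A(v)=v(\lambda-v),\qquad B(v)=(1-v)(3v-b),
\end{equation}
equations \eqref{c_eq}-\eqref{u_eq} therefore read
\begin{align}
	(1-v)\dot s-as\dot v&=Ns,\label{s_ode}\\
	(1-v)\dot v-A&=\tfrac1a s(\dot s-s).\label{v_ode}
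\end{align}

\subsection{The mass flux as independent variable}
For $v<1$ define
\begin{equation}\label{yZ}
	y:=s(1-v)^a,\qquad Z:=\frac{s^2}{(1-v)^2}=\frac{y^2}{(1-v)^{\gamma+1}}.
\end{equation}
Here $|y|^{1/a}=|\lambda x|^{1/a}R(1+V)$ is a dimensionless mass flux through the surfaces
$x=\text{const}$. Equation \eqref{s_ode} is equivalent to
\begin{equation}\label{y_ode}
	(1-v)\dot y=Ny.
\end{equation}
It can also be written as $(1-v)(\dot s-s)=as(\dot v+b-3v)$. When it holds, the right side
of \eqref{v_ode} is thus $Z[(1-v)\dot v-B]$, and \eqref{v_ode} is equivalent to
$(1-Z)(1-v)\dot v=A-ZB$.

Now let $v$ be a function of $y$, and write $'=\frac{d}{dy}$. By \eqref{y_ode},
$(1-v)\dot v=Nyv'$. For $Z\neq1$ we arrive at the \emph{scalar similarity ODE}
\begin{equation}\label{ode}
	Nyv'=\frac{A-ZB}{1-Z}=A+\frac{Zh}{1-Z},
\end{equation}
where
\begin{equation}\label{h}
	h(v):=A(v)-B(v)=b\,[1+(a-1)v]-2v(1-v).
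\end{equation}
To summarize: if $v(y)<1$ solves \eqref{ode}, $y(x)$ solves \eqref{y_ode}, and
$s=y(1-v)^{-a}$, then $u$ and $c$ solve \eqref{c_eq}-\eqref{u_eq} for $t\neq0$.
Note that \eqref{ode} is invariant under $y\mapsto-y$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Critical points of the scalar similarity ODE}\label{crit_pts}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We work in the range $v\leq\bar v:=\frac{1}{1+3a}$, where $N>0$ and $v<1$.

\subsection{The sonic point}
The quadratic $h$ is convex, $h(0)=b>0$, and $h(\bar v)<0$ for small $b$. Hence $h$ has a
root $v_0\in(0,\bar v)$ with
\begin{equation}\label{h_sign}
	h>0\quad\text{on }(-\infty,v_0),\qquad h<0\quad\text{on }(v_0,\bar v].
\end{equation}
Since $h(b\xi)/b\to1-2\xi$ as $b\to0$ for each fixed $\xi$, it follows that
\begin{equation}\label{v_0}
	v_0/b\to\tfrac12\qquad\text{as $b\to0$.}
\end{equation}
For $y>0$, the set $\{Z=1\}$ is the graph of the decreasing function
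\[\sigma(y):=1-y^{2/(\gamma+1)},\]
and $1-Z$ has the sign of $\sigma(y)-v$. This \emph{sonic curve} meets the line $v=v_0$
at a single point $(y_0,v_0)$. Between the line and the curve lie the two wedges
\[\Oout:=\{(y,v):\ v_0<v<\sigma(y)<\bar v\},\qquad \Oin:=\{(y,v):\ \sigma(y)<v<v_0\},\]
which are contained in $\{0<y<y_0\}$ and $\{y>y_0\}$, respectively; see Figure \ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
	\fill[gray!20] (3.4,1.6)--(3.4,3.2)--(5,1.6)--cycle;
	\fill[gray!20] (5,1.6)--(10,1.6)--(10,-0.5)--(7.1,-0.5)--cycle;
	\draw[->] (-0.3,0)--(10.4,0) node[right]{$y$};
	\draw[->] (0,-0.5)--(0,3.7) node[above]{$v$};
	\draw[dashed] (0,1.6) node[left]{$v_0$}--(10,1.6);
	\draw[dotted] (0,3.2) node[left]{$\bar v$}--(3.4,3.2);
	\draw[dotted] (5,0) node[below]{$y_0$}--(5,1.6);
	\draw (3,3.6) node[above]{$v=\sigma(y)$}--(7.1,-0.5);
	\draw[very thick] (0,0) .. controls (1.8,0.1) and (2.6,1.95) .. (3.9,1.95)
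		.. controls (4.4,1.95) and (4.7,1.8) .. (5,1.6)
		.. controls (5.6,1.2) and (7,1.1) .. (10,1.07);
	\fill (5,1.6) circle (2pt);
	\node at (3.83,2.25) {\small$\Oout$};
	\node at (8.4,0.5) {\small$\Oin$};
\end{tikzpicture}
\caption{The two wedges and the solution $v(y)$ for $y\geq0$ (schematic). The time of collapse
corresponds to $y=0$, and the center of motion to $y=\infty$.}\label{fig}
\end{figure}

\begin{lemma}\label{funnel}
A solution of \eqref{ode} through a point $(y_1,v_1)$ of either wedge exists, and stays in
that wedge, for all $y$ strictly between $y_1$ and $y_0$. It tends to $v_0$ as $y\to y_0$.
\end{lemma}

\begin{proof}
Fix $y_2$ strictly between $y_1$ and $y_0$, and let $I$ be the closed interval with endpoints
$y_1$, $y_2$. Along the line $v=v_0$, $y\in I$, equation \eqref{ode} prescribes the slope
\[v'=\frac{A(v_0)}{N(v_0)y}>0.\]
Next consider the curve $v=\sigma(y)\mp\delta$, $y\in I$, with the upper sign for $\Oout$
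and the lower sign for $\Oin$. For small $\delta>0$ it lies in the wedge, and $(y_1,v_1)$ lies
strictly between it and the line. By \eqref{h_sign}, $h$ and $1-Z$ have opposite signs in both
wedges. As $\delta\to0$, we have $Z\to1$ along the curve while $h$ stays away from zero,
so the slope prescribed by \eqref{ode} tends to $-\infty$, uniformly on $I$. Fix $\delta$ so small
that this slope is less than $\sigma'(y)$ on $I$.

As $y$ increases, solutions can then cross the line only upward and the curve only downward.
In $\Oout$ the line is below the curve, so our solution is trapped between them as $y$
increases. In $\Oin$ the line is above the curve, so it is trapped as $y$ decreases.
In both cases it stays in a compact set on which \eqref{ode} is regular, and hence it exists on all
of $I$. Since $y_2$ was arbitrary, the first claim follows. The second holds because $v(y)$
lies between $v_0$ and $\sigma(y)$, and $\sigma(y_0)=v_0$.
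\end{proof}

It remains to find a suitable solution entering each wedge.

\subsection{The center of motion}
We use the stable manifold theorem \cite[Section 2.7]{per} in the following form. If the
Jacobian of a smooth planar vector field at an equilibrium has one negative and one positive
eigenvalue, then on each side of the equilibrium there is an orbit which converges to it,
in forward time, tangent to the eigenline of the negative eigenvalue.

\begin{lemma}\label{inner}
For small $b$, equation \eqref{ode} has a solution $v_{\rm in}$ whose graph lies in $\Oin$
for all large $y$, and which satisfies $v_{\rm in}(y)=\frac b3+O(y^{-2})$ as $y\to\infty$.
\end{lemma}

\begin{proof}
With $\tau=\log y$ and $\zeta=y^{-2}$, equation \eqref{ode} becomes the autonomous system
\[\frac{d\zeta}{d\tau}=-2\zeta,\qquad
\frac{dv}{d\tau}=\frac{B-\zeta(1-v)^{\gamma+1}A}{N\,[1-\zeta(1-v)^{\gamma+1}]},\]
which is smooth near its equilibrium $(\zeta,v)=(0,\frac b3)$. Since $N(\frac b3)=1-\frac b3$, the
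Jacobian there has the form
$\left(\begin{smallmatrix}-2&0\\ \ast&3\end{smallmatrix}\right)$.
The eigenline for $-2$ is transverse to $\{\zeta=0\}$, so there is an orbit in $\{\zeta>0\}$
along which $v=\frac b3+O(\zeta)$. After translating $\tau$ so that $\zeta=e^{-2\tau}$, this orbit
defines $v_{\rm in}$. Its graph eventually lies in $\Oin$, because $\sigma(y)\to-\infty$ and,
by \eqref{v_0}, $\frac b3<v_0$ for small $b$.
\end{proof}

\subsection{The time of collapse}
The next lemma treats both signs of $t$, and both directions of flow, at once.

\begin{lemma}\label{outer}
There is a $y_1\in(0,1)$ with the following property. For small $b$ and all $|k|\leq L$,
equation \eqref{ode} has a smooth solution on $[-y_1,y_1]$, with $v<\bar v$ and $Z<1$, such that
\[v(0)=0,\qquad v'(0)=bk,\qquad (y_1,v(y_1))\in\Oout,\qquad (y_1,v(-y_1))\in\Oout.\]
\end{lemma}

\begin{proof}
Set $v=by\,m(y)$. Since $yv'=v+by^2m'$ and $A-Nv=3av^2$, equation \eqref{ode} holds provided
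\begin{equation}\label{m_ode}
	N(v)\,m'=3abm^2+\frac{1+(a-1)v-2ym(1-v)}{(1-v)^{\gamma+1}-y^2},\qquad v=bym.
\end{equation}
We impose $m(0)=k$. This is a regular ODE, smooth in $(y,m,b)$, near every point with $|y|<1$
and $b=0$. At $b=0$ it is the linear equation
\begin{equation}\label{linear}
	(1-y^2)m'=1-2ym,
\end{equation}
with solution
\[m_k(y)=\tfrac y2+(1-y^2)\big(k+\tfrac12\artanh y\big).\]
Hence
\begin{equation}\label{overshoot}
	y\,m_k(y)-\tfrac12=\tfrac12(1-y^2)\big(y\artanh y+2ky-1\big).
\end{equation}
Fix $y_1<1$ so close to $1$ that $y_1\artanh y_1>2L+1$ and $\sigma(y_1)<\bar v$. At
$y=\pm y_1$, the quantity \eqref{overshoot} then has a positive lower bound independent of
$k\in[-L,L]$.

By continuous dependence, the solution $m$ of \eqref{m_ode} exists on $[-y_1,y_1]$ for small
$b$, and $m\to m_k$ as $b\to0$, uniformly in $y$ and in $k\in[-L,L]$. In particular
$v\to0$ uniformly. For small $b$ we therefore have $v<\sigma(y_1)<\bar v$, and hence $Z<1$,
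on $[-y_1,y_1]$. Finally, $v/b=ym$ and $v_0/b\to\frac12$, so \eqref{overshoot} gives
$v(\pm y_1)>v_0$ for small $b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Shock-free blowup solutions}\label{global_flow}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $0<|k|\leq L$. Take $b$ so small that the results of Section \ref{crit_pts} apply and
$\beta:=(1+3a)b<2$.

\subsection{Construction of the flow}
Start with the solution $v$ of Lemma \ref{outer}. By Lemma \ref{funnel} it extends forward to
$y_0$, while $v_{\rm in}$ extends backward to $y_0$, and both have the limit $v_0$ there.
Joining them extends $v$ to all $y\geq0$. The same procedure, applied to the solution
$v(-y)$, extends $v$ to all $y\leq0$. We obtain a continuous function
$v:\RR\to(-\infty,\bar v)$ which is smooth and solves \eqref{ode} for $y\neq\pm y_0$, and which
satisfies $v=\frac b3+O(y^{-2})$ as $|y|\to\infty$.

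To recover the similarity variable, set
\[g(y):=\frac{\lambda(1-v(y))}{N(v(y))},\qquad
x(y):=y\exp\int_0^y\frac{g(\eta)-1}{\eta}\,d\eta.\]
The function $g$ is continuous and positive. It is smooth for $y\neq\pm y_0$, and $g(0)=1$, so
the integrand is smooth at $\eta=0$. Thus $x(y)$ is $C^1$, and smooth for $y\neq\pm y_0$, with
$x'(0)=1$ and $x'=gx/y>0$ for $y\ne0$. From $N(\frac b3)=1-\frac b3$ we get
$g=\lambda+O(y^{-2})$, so that
\[\frac{d}{dy}\log\frac{|x|}{|y|^\lambda}=\frac{g-\lambda}{y}=O(|y|^{-3})
\qquad\text{as $|y|\to\infty$.}\]
Therefore $|x|/|y|^\lambda$ has finite positive limits as $y\to\pm\infty$. In particular,
$y\mapsto x$ is a $C^1$ diffeomorphism of $\RR$. Its inverse satisfies $\dot y=\lambda y/g$, which
is \eqref{y_ode}.

We now regard $v$ and $s=y(1-v)^{-a}$ as functions of $x$. By the above:
\begin{itemize}
	\item[(a)] $v/x$ and $s/x$ are continuous on $\RR$, and smooth except possibly at
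	$x_\pm:=x(\pm y_0)$. Their values at $x=0$ are $bk$ and $1$, and $s/x>0$ everywhere.
	\item[(b)] As $x\to\pm\infty$, $v\to\frac b3$ and $|s|/|x|^{1/\lambda}$ has finite positive limits.
\end{itemize}
Define the flow by \eqref{sim_vars} with $V=-v$, $C=-s$, $R=(s/(\lambda x))^{1/a}$ and
$\kappa=-b=\bar\kappa$. That is,
\begin{equation}\label{flow}
	u=\frac{r^{1-\lambda}}{\lambda}\frac{v(x)}{x},\qquad
	c=\frac{r^{1-\lambda}}{\lambda}\frac{s(x)}{x},\qquad \rho=c^{1/a}.
\end{equation}
In $\{r>0\}$ this flow is smooth off the two sonic surfaces $t=x_\pm r^\lambda$.
Off these surfaces it solves \eqref{mass}-\eqref{energy}, by Section \ref{setup} when $t\neq0$,
and by continuity of the derivatives when $t=0$.

\subsection{Proof of Theorem \ref{thm}}
\emph{Part (i).} By (a), the flow is continuous and $c>0$ in $\{r>0\}$. For $t\neq0$ we can
write
\[{\bf u}=\frac{v(x)}{\lambda t}\,{\bf x},\qquad
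c=\frac{|t|^{\frac1\lambda-1}}{\lambda}\,\frac{|s(x)|}{|x|^{1/\lambda}}.\]
If $(t,{\bf x})\to(t_0,0)$ with $\pm t_0>0$, then $x\to\pm\infty$. By (b), the flow thus extends
continuously to $\{r=0,\ t\neq0\}$, with ${\bf u}=0$ and $0<c<\infty$ there.

\smallskip
\emph{Parts (ii) and (iv).} By (a) and \eqref{flow},
\[c(0,r)=\tfrac1\lambda r^{1-\lambda},\qquad u(0,r)=bk\,c(0,r).\]
Both parts follow, since $\lambda>1$, $k\neq0$, and $\rho$, $p$, $\theta$ are positive
multiples of positive powers of $c$.

\smallskip
\emph{Part (iii).} The entropy is constant because $p=\rho^\gamma/\gamma$, and (i) excludes
shocks. By (a), (b) and $\lambda>1$, the functions $v/x$ and $s/x$ are bounded on $\RR$.
Hence $|u|+c=O(r^{-ab})$ and $\rho=O(r^{-b})$, uniformly in $t$. Write any scalar component of
\eqref{mass}-\eqref{energy} as $Q_t+\dv{\bf F}=0$. Each of $Q$ and ${\bf F}$ is $\rho$
times a polynomial of degree at most three in $({\bf u},c)$, so
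\begin{equation}\label{bound}
	|Q|+|{\bf F}|\leq Kr^{-\beta}\qquad\text{for $0<r\leq1$ and $t\in\RR$,}
\end{equation}
with a constant $K$. As $\beta<2$, mass, momentum and energy are locally finite at every time.

\smallskip
\emph{The weak formulation.} Since $Q$ and ${\bf F}$ are continuous across the sonic surfaces,
the boundary terms from their two sides cancel in an integration by parts. So
$Q_t+\dv{\bf F}=0$ holds weakly in $\{r>0\}$. Let $\varphi\in C_c^\infty(\RR\times\RR^3)$, and
let $\chi$ be smooth with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Testing with
$\chi(r/\delta)\varphi$ and using \eqref{bound} gives
\[\iint\chi(r/\delta)\,(Q\varphi_t+{\bf F}\cdot\nabla\varphi)\,d{\bf x}\,dt
=-\frac1\delta\iint\chi'(r/\delta)\,\varphi\,{\bf F}\cdot\frac{\bf x}{r}\,d{\bf x}\,dt
=O(\delta^{2-\beta}).\]
Letting $\delta\to0$ shows, by dominated convergence, that the flow is a weak solution on all of
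$\RR\times\RR^3$, including the point of collapse. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Additional remarks}\label{remarks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The acoustic limit}
At $b=0$ the data at collapse describe a uniform gas at rest. Linearizing about this state, with
$\rho\approx1+b\tilde\rho$ and $u\approx b\tilde u$, gives
\[\tilde\rho_t+\tilde u_r+\tfrac{2}{r}\tilde u=0,\qquad \tilde u_t+\tilde\rho_r=0,\qquad
\tilde\rho(0,r)=\text{const}-\log r,\qquad \tilde u(0,r)=k.\]
In $\{|t|<r\}$ the velocity solving this problem is $\tilde u=m_k(t/r)$. The term with $\artanh$
is generated by the logarithmic density peak. Near the sonic cone it dominates the term
generated by the initial velocity, whatever the sign of $k$. This is why an inflow of order
$\lambda-1$ does not force a shock.

\subsection{The role of the dimension}
In two dimensions the same computations give $v_0/b\to1$, and \eqref{linear} is replaced by
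$(1-y^2)m'=1-ym$. Its solutions $m=y+k\sqrt{1-y^2}$ contain no logarithm, and
\[ym-1=\sqrt{1-y^2}\,\Big(ky-\sqrt{1-y^2}\Big)\]
can be positive only where $ky>0$. The proof of Lemma \ref{outer} then reaches the outer
wedge for at most one sign of $t$. Like the proof in \cite{jen}, ours therefore does not cover
cylindrical flows.

\end{document}
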